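\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The Chern--Ricci flow with semiample canonical bundle]
{The Chern--Ricci flow on manifolds with semiample canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the limit of the normalized Chern--Ricci flow, started at an arbitrary Hermitian metric, on a closed complex manifold with semiample canonical bundle and intermediate Kodaira dimension. The potential stays bounded, and the flow collapses to a twisted K\"ahler--Einstein current on the canonical model, which in general depends on the initial metric. Away from the singular fibres, the metrics converge locally uniformly wherever the limit is smooth. In dimensions two and three it is always smooth there.
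\end{abstract}

\maketitle

\section{Introduction}
\label{int}

Let $(M,\omega_0)$ be a closed connected Hermitian manifold of complex dimension $n$. For a Hermitian metric $\omega$ we write, in local coordinates,
\[
\omega=\sqrt{-1}\sum_{i,j} g_{i\bar j}\,dz^i\wedge d\bar z^j \qquad\text{and}\qquad \Ric(\omega)=-\ddb\log\det (g_{i\bar j}).
\]
The subject of this paper is the normalized Chern--Ricci flow
\begin{equation}
\label{crf}
\frac{\p\omega}{\p t}=-\Ric(\omega)-\omega,\qquad \omega(0)=\omega_0 .
\end{equation}
We assume that $K_M$ is semiample and that the Kodaira dimension $m$ satisfies $0<m<n$, and we put $k=n-m$.

A suitable power $K_M^{\ell}$ defines a holomorphic map $f:M\to Y\subset\CP^N$ with connected fibres onto a normal projective variety of dimension $m$. Let $S\subset Y$ consist of the singular points of $Y$ and the critical values of $f$. We write $Y^\circ=Y\setminus S$, $M^\circ=f^{-1}(Y^\circ)$ and $M_y=f^{-1}(y)$. Let $\chi=\ell^{-1}\omega_{FS}|_Y$, and fix a smooth volume form $\Omega$ on $M$ with $\ddb\log\Omega=\chi$. Here and below $f^*$ is usually omitted. Then \eqref{crf} is equivalent to
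\begin{equation}
\label{flow}
\frac{\p\vp}{\p t}=\log\frac{e^{kt}(\hat\omega_t+\ddb\vp)^n}{\binom nm\Omega}-\vp,\qquad \vp(\cdot,0)=0,
\end{equation}
where $\hat\omega_t=(1-e^{-t})\chi+e^{-t}\omega_0$ and $\omega(t)=\hat\omega_t+\ddb\vp>0$. By Tosatti and Weinkove \cite{TW15}, the solution exists for all $t\ge0$.

For K\"ahler $\omega_0$ this is the K\"ahler--Ricci flow. Song and Tian \cite{ST07,ST12} proved that it converges as currents to a canonical twisted K\"ahler--Einstein metric on $Y$. The convergence is locally uniform on $M^\circ$ by Tosatti, Weinkove and Yang \cite{TWY18}, and locally smooth by Hein, Lee and Tosatti \cite{HLT}.

It is a basic problem in the theory of the Chern--Ricci flow to find what replaces this theorem for Hermitian initial data. The extreme Kodaira dimensions were treated by Gill \cite{Gill11,Gill13} and by Tosatti and Weinkove \cite{TW15}. For $0<m<n$, the closest result is that of Tosatti, Weinkove and Yang \cite{TWY15}. They proved convergence for Gauduchon initial metrics on elliptic bundles over curves, and hence on minimal non-K\"ahler properly elliptic surfaces. Related collapsing results on Inoue surfaces are in \cite{FTWZ,AT}. To our knowledge, the problem has remained open for general Hermitian metrics, for fibrations with singular fibres, and in higher dimensions.

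To describe the limit we need a function on $Y^\circ$. By \cite{TW10}, each smooth fibre carries a unique Chern--Ricci flat metric of the form $\omega_y=\omega_0|_{M_y}+\ddb\rho_y$. After normalization, the $\rho_y$ form a smooth function $\rho$ on $M^\circ$, and we put $\omega_F=\omega_0+\ddb\rho$.

\begin{definition}
The \emph{fibre volume} of $\omega_0$ is the positive function
\[
V(y)=\int_{M_y}\omega_y^k,\qquad y\in Y^\circ .
\]
The \emph{limit equation} of $\omega_0$ is
\begin{equation}
\label{limit}
(\chi+\ddb\vp_\infty)^m=e^{\vp_\infty}\mu\quad\text{on } Y^\circ,\qquad\text{where } \mu=\frac{f_*\Omega}{V}.
\end{equation}
\end{definition}

Our main result requires no assumption on $\omega_0$. Neither $M$ nor the fibres need to be K\"ahler.

\begin{theorem}
\label{main}
Let $M$ be a closed connected complex manifold with $K_M$ semiample and $0<m<n$. Let $\vp$ solve \eqref{flow} for a Hermitian metric $\omega_0$.
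\begin{enumerate}
\item There is a constant $C$ such that $|\vp|\le C$ on $M\times[0,\infty)$.
\item Equation \eqref{limit} has a unique bounded continuous $\chi$-plurisubharmonic solution $\vp_\infty$, and $\vp(\cdot,t)\to\vp_\infty$ locally uniformly on $M^\circ$. As currents on $M$, the metrics $\omega(t)$ converge to $\omega_\infty=\chi+\ddb\vp_\infty$.
\item Let $U\subset Y^\circ$ be an open set on which $\vp_\infty$ is smooth, and put $\tilde\omega_t=\omega_\infty+e^{-t}\omega_F$. Then
\begin{equation}
\label{asymptotic}
|\omega(t)-\tilde\omega_t|_{\tilde\omega_t}\to0\quad\text{locally uniformly on } f^{-1}(U).
\end{equation}
In particular $\omega(t)\to\omega_\infty$ locally uniformly there, and $e^t\omega(t)|_{M_y}\to\omega_y$ uniformly for each $y\in U$.
\item One can take $U=Y^\circ$ if $m=1$, if $m=n-1$, if $S=\emptyset$, or if $\omega_0$ is K\"ahler on the smooth fibres. In particular, one can always do so when $n\le3$.
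\end{enumerate}
\end{theorem}

Outside the cases listed in (4), we do not prove that $\vp_\infty$ is smooth on all of $Y^\circ$. What is missing is control of the derivatives of $V$ near $S$.

Where $\vp_\infty$ is smooth, \eqref{limit} gives
\[
\Ric(\omega_\infty)=-\omega_\infty+\omega_{WP}+\ddb\log V,
\]
where $\omega_{WP}=\chi-\ddb\log f_*\Omega$ is the Weil--Petersson form of \cite{ST12}. For K\"ahler $\omega_0$ the function $V$ is constant. In general the last term is present, and through it the limit depends on $\omega_0$.

\begin{corollary}
\label{GH}
If $S=\emptyset$, then $(M,\omega(t))$ converges to $(Y,\omega_\infty)$ in the Gromov--Hausdorff sense. Moreover, every K\"ahler metric in the class $[\chi]$ is the limit of the flow for some Hermitian metric $\omega_0$.
\end{corollary}

The K\"ahler proofs rest on two tools that are not available here. The $L^\infty$ estimate \cite{EGZ08,DP} uses that the total Monge--Amp\`ere mass is cohomological. The metric estimates use the Schwarz lemma, in which torsion produces uncontrolled terms.

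We start instead from the idea by which Sun \cite{Sun} obtained time-independent estimates for the complex quotient flows, building on B\l ocki \cite{Blocki} and Sz\'ekelyhidi \cite{Sz}. One compares the solution with a subsolution on a single window of time and applies the parabolic Alexandroff--Bakelman--Pucci (ABP) argument \cite{Tso} there. The equation bounds the Hessian on the contact set, so this set has definite measure. No integration by parts enters this argument. In Section~\ref{oscillation} we carry it out on windows that are long in time and in the base directions, and of unit size along the fibres. The result is an oscillation estimate that is uniform under collapsing.

The second order estimate then follows by the small perturbation method of Savin \cite{Savin} and Y.~Wang \cite{YW13}, run across the two scales as in Avellaneda and Lin \cite{AL}. For collapsing tori, Savin's theorem was used earlier by Li \cite{Li}. The $L^\infty$ estimate is also proved one window at a time, with a new subsolution for each window. We glue these subsolutions from local pieces, as Guedj and Lu \cite{GL} did without collapsing. The new point is Lemma~\ref{model}, which makes the cost of gluing as small as the fibres. We identify the limit by half-relaxed limits \cite{BP} and perturbed test functions \cite{Evans}. For viscosity methods in the K\"ahler case, see \cite{EGZ18}.

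\section{Preliminary}
\label{preliminary}

This section fixes notation and records the known results that we use. We write psh for plurisubharmonic. The letters $C$ and $c$ denote positive constants that may change from line to line.

For $y\in Y^\circ$, the quotient $\Omega/\chi^m$ is a volume form $\Omega_y$ on $M_y$ with $\ddb\log\Omega_y=0$. By \cite{TW10} there is a unique pair $(\rho_y,b_y)\in C^\infty(M_y)\times\R$ with
\[
\omega_y=\omega_0|_{M_y}+\ddb\rho_y>0,\qquad \omega_y^k=e^{b_y}\Omega_y,\qquad \int_{M_y}\rho_y\,\omega_0^k=0 .
\]
The linearization in $(\rho_y,b_y)$ has index zero, and it is injective by the maximum principle. By the implicit function theorem, $\rho$ and $b$ depend smoothly on $y$. Since $V=e^{b}\int_{M_y}\Omega_y$, we have
\begin{equation}
\label{Omega}
\mu=e^{-b}\chi^m,\qquad \Omega=\mu\wedge\omega_F^k .
\end{equation}
If $\alpha$ is a real $(1,1)$ form on $Y^\circ$, then locally uniformly on $M^\circ$,
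\begin{equation}
\label{expansion}
\big(\alpha+\ve(\omega_F-\chi)\big)^n=\tbinom nm\ve^k\alpha^m\wedge\omega_F^k+O(\ve^{k+1}).
\end{equation}
If $\alpha>0$, then $\alpha+\ve(\omega_F-\chi)$ is positive on any given compact set for small $\ve>0$.

Let $P_i$ be homogeneous polynomials of a common degree $d$ that cut out $S$. Put $\sigma=\sum|P_i(Z)|^2/|Z|^{2d}$, scaled so that $\sigma\le1$. If $S=\emptyset$, put $\sigma=1$. For small $c>0$, the function $\beta=c\log\sigma$ is smooth on $Y^\circ$ and satisfies
\begin{equation}
\label{barrier}
\beta\le0,\qquad \chi+\ddb\beta\ge\tfrac12\chi,\qquad \beta\to-\infty\ \text{ at } S.
\end{equation}

Let $\theta$ be a smooth real $(1,1)$ form, not necessarily closed. A continuous function $\psi$ is $\theta$-psh if $\theta+\ddb\psi\ge0$ as a current. The subscript $ac$ denotes the absolutely continuous part of such a current.

\begin{lemma}
\label{touch}
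Let $\psi$ be continuous and $\theta$-psh, with $(\theta+\ddb\psi)_{ac}^n\ge\nu$ almost everywhere for a continuous positive volume form $\nu$. If $h$ is smooth and $h-\psi$ has a local minimum at $x_0$, then $(\theta+\ddb h)^n\ge\nu$ at $x_0$.
\end{lemma}

\begin{proof}
In coordinates, the hypothesis reads $\det(\theta_{i\bar j}+\psi_{i\bar j})_{ac}\ge g$ with $g$ continuous. Let $(a^{i\bar j})$ be a constant positive Hermitian matrix of determinant one. The singular part of the current is nonnegative, so the arithmetic--geometric mean inequality gives $a^{i\bar j}(\theta_{i\bar j}+\psi_{i\bar j})\ge ng^{1/n}$ as measures.

If $a^{i\bar j}(\theta_{i\bar j}+h_{i\bar j})<ng^{1/n}$ at $x_0$, then $\psi-h$ is strictly subharmonic for $a^{i\bar j}\p_i\p_{\bar j}$ near a local maximum, which is impossible. Hence $a^{i\bar j}(\theta_{i\bar j}+h_{i\bar j})\ge ng^{1/n}$ at $x_0$. Taking the infimum over $(a^{i\bar j})$ proves the lemma.
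\end{proof}

We use the following estimate only on auxiliary K\"ahler manifolds.

\begin{theorem}[\cite{Kol,EGZ08,DP}]
\label{kahler}
Let $(Z,\omega_Z)$ be a closed K\"ahler manifold of dimension $d$. Let $\theta$ be the pullback of a Fubini--Study form by a holomorphic map from $Z$ to a projective space, and let $\theta_\ve=\theta+\ve\omega_Z$ for $0<\ve\le1$. Suppose that $q>1$, $F\ge0$, $\int F\omega_Z^d=1$ and $\|F\|_{L^q}\le A$. Then
\[
(\theta_\ve+\ddb u)^d=\Big(\int_Z\theta_\ve^d\Big)F\omega_Z^d,\qquad \sup_Z u=0,
\]
has a continuous $\theta_\ve$-psh solution, and $u\ge-C(Z,\omega_Z,\theta,q,A)$.
\end{theorem}

For this solution, $(\theta_\ve+\ddb u)^d_{ac}$ is at least the right hand side almost everywhere. This follows from the mixed Monge--Amp\`ere inequality \cite{Dinew}, applied locally to $\theta_\ve+\ddb u$ and $d-1$ copies of a constant K\"ahler form.

Next we recall viscosity solutions of \eqref{limit}. An upper semicontinuous function $w$ is a \emph{subsolution} if
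\[
\chi+\ddb h\ge0\quad\text{and}\quad(\chi+\ddb h)^m\ge e^w\mu
\]
at every local maximum of $w-h$ with $h$ smooth. A lower semicontinuous function $w$ is a \emph{supersolution} if $(\chi+\ddb h)^m\le e^w\mu$ at every local minimum of $w-h$ at which $\chi+\ddb h>0$.

\begin{theorem}[\cite{EGZ11,YW12}]
\label{viscosity}
A continuous function is both a subsolution and a supersolution if and only if it is a $\chi$-psh solution in the sense of Bedford and Taylor. If $w_1$ is a bounded subsolution and $w_2$ is a bounded supersolution near a closed coordinate ball, and $w_1\le w_2$ on its boundary, then $w_1\le w_2$ in the ball.
\end{theorem}

Finally we need the weak Harnack inequality. Let $\mathcal M^-$ be the minimal Pucci operator with given ellipticity constants.

\begin{theorem}[\cite{KS,LW}]
\label{harnack}
Let $D\subset\R^d$ be a bounded domain, let $K\subset D$ be compact, and let $t_0<t_1<t_2<t_3<t_4$. Suppose that $v\ge0$ is continuous on $D\times(t_0,t_4]$ and satisfies $v_t-\mathcal M^-(D^2v)\ge-h$ in the viscosity sense, for a constant $h\geq 0$. If $v\ge b$ on a subset of $K\times[t_1,t_2]$ of measure at least $\nu>0$, then
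\[
v\ge cb-Ch\quad\text{on } K\times[t_3,t_4].
\]
The constants depend only on $D$, $K$, the $t_i$, $\nu$ and the ellipticity constants.
\end{theorem}

\section{The $L^\infty$ estimate}
\label{uniform}

Here we prove part (1) of Theorem~\ref{main}.

\begin{theorem}
\label{uniform-theorem}
There is a constant $C$ such that $|\vp|\le C$ on $M\times[0,\infty)$.
\end{theorem}

We first construct subsolutions on $Z=\CP^m\times\CP^k$. Let $\omega_1$ and $\omega_2$ be the Fubini--Study forms of the factors. Put $\omega_Z=\omega_1+\omega_2$ and $\theta_\ve=\omega_1+\ve\omega_Z$.

\begin{lemma}
\label{model}
Let $p>1$ and $0\le F\in L^p(Z)$. There are constants $C,c>0$ with the following property. For each $\ve\in(0,1]$, there are a continuous $2\omega_1$-psh function $\psi$ on $\CP^m$ and a continuous $\theta_\ve$-psh function $u$ on $Z$ such that
\[
|\psi|\le C,\qquad \psi-\ve\le u\le\psi,\qquad (\theta_\ve+\ddb u)^n_{ac}\ge c\,\ve^kF\omega_Z^n\ \text{ a.e.}
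\]
\end{lemma}

\begin{proof}
By \cite{Tian} there is $\alpha>0$ such that $\int e^{-\alpha v}\omega_2^k\le C$ for all $\omega_2$-psh functions $v$ on $\CP^k$ with $\sup v=0$. Fix $q\in(1,p)$ and put $\gamma=\alpha(\frac1q-\frac1p)$. Starting from $E_1=Z$, we construct closed sets $E_j\subset Z$ with
\begin{equation}
\label{Ej}
|E_j|\le C_0e^{-\alpha j},
\end{equation}
where $C_0$ depends only on $m$ and $k$.

Suppose that $E_j$ is given. By H\"older's inequality and \eqref{Ej}, the function $1+e^{\gamma j}F\mathbf 1_{E_j}$ is bounded in $L^q$, independently of $j$ and $\ve$. We normalize its integral and apply Theorem~\ref{kahler}. Since $\int\theta_\ve^n\ge c\ve^k$, we obtain a continuous $\theta_\ve$-psh function $u_j$ with $-C\le u_j\le0$ and
\begin{equation}
\label{uj}
(\theta_\ve+\ddb u_j)^n_{ac}\ge c\,\ve^ke^{\gamma j}F\omega_Z^n\quad\text{a.e. on } E_j .
\end{equation}
Define
\[
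\psi_j(w)=\max_{z\in\CP^k}u_j(w,z),\qquad E_{j+1}=\{u_j\le\psi_j-j\ve\}.
\]
The function $\psi_j$ is continuous. It is $(1+\ve)\omega_1$-psh, because each $u_j(\cdot,z)$ is. For fixed $w$, the function $(u_j(w,\cdot)-\psi_j(w))/\ve$ is $\omega_2$-psh with supremum zero. Chebyshev's inequality and Fubini's theorem give $|E_{j+1}|\le Ce^{-\alpha j}$ with $C=C(m,k)$. This completes the induction.

Now put
\[
u_j'=\Big(1-\frac1j\Big)\psi_j+\frac1j\max\{u_j,\ \psi_j-j\ve\}.
\]
This function is $\theta_\ve$-psh, and $\psi_j-\ve\le u_j'\le\psi_j$. On the open set $Z\setminus E_{j+1}$ it satisfies $\theta_\ve+\ddb u'_j\ge j^{-1}(\theta_\ve+\ddb u_j)$.

Let $a_j=1/(j(j+1))$, so that $\sum a_j=1$, and set $u=\sum a_ju_j'$ and $\psi=\sum a_j\psi_j$. Both series converge uniformly, and the first two conclusions follow. By \eqref{Ej}, almost every point lies in $E_j\setminus E_{j+1}$ for some $j$. Almost everywhere on that set, \eqref{uj} gives
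\[
(\theta_\ve+\ddb u)^n_{ac}\ge c\,(a_j/j)^ne^{\gamma j}\,\ve^kF\omega_Z^n .
\]
Since $\inf_j(a_j/j)^ne^{\gamma j}>0$, the lemma is proved.
\end{proof}

Because $u$ is within $\ve$ of a function on the base, it can be cut off at the cost of a form of size $\ve$.

\begin{lemma}
\label{subsolution}
There are constants $C,c>0$ such that for each $\ve\in(0,1]$ there is a continuous $(\chi+\ve\omega_0)$-psh function $\underline u_\ve$ on $M$ with
\[
|\underline u_\ve|\le C,\qquad (\chi+\ve\omega_0+\ddb\underline u_\ve)^n_{ac}\ge c\,\ve^k\Omega\ \text{ a.e.}
\]
\end{lemma}

\begin{proof}
Compose $f$ with a linear projection to $\CP^m$ whose centre is disjoint from $Y$. This gives a surjective holomorphic map $f_1:M\to\CP^m$ with $f_1^*\omega_1\le C\chi$. Choose finitely many coordinate balls $B_3$, each relatively compact in its chart, such that the concentric balls $B_1$ cover $M$.

Fix one of these balls. Since $f_1$ has generic rank $m$, we can choose $k$ of the coordinates, denoted together by $z$, so that
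\[
\Phi=(f_1,z):B_3\to\CP^m\times\C^k\subset Z
\]
has Jacobian not identically zero. Locally, $J_\Phi=\Phi^*\omega_Z^n/\Omega$ is a positive smooth multiple of the squared modulus of a nonzero holomorphic function. Hence $\int_{B_1}J_\Phi^{1-p}\Omega<\infty$ for some $p>1$. Define $F\ge0$ on $Z$ by
\[
F(\xi)^p=\sum_{x\in B_1,\ \Phi(x)=\xi,\ J_\Phi(x)>0}J_\Phi(x)^{-p}.
\]
By the area formula, $\int_ZF^p\omega_Z^n=\int_{B_1}J_\Phi^{1-p}\Omega<\infty$. Moreover $(F\circ\Phi)J_\Phi\ge1$ on $B_1\cap\{J_\Phi>0\}$.

Let $u$ and $\psi$ be given by Lemma~\ref{model}. Fix $\kappa\in C^\infty(M)$ with $\kappa=-2$ on $B_1$ and $\kappa=1$ outside $B_2$, and define
\[
v=\begin{cases}\max\{u\circ\Phi,\ \psi\circ f_1+\ve\kappa\}&\text{on } B_3,\\ \psi\circ f_1+\ve\kappa&\text{on } M\setminus B_2.\end{cases}
\]
Since $u\le\psi$, the two definitions agree on $B_3\setminus B_2$. Since $u\ge\psi-\ve$, we have $v=u\circ\Phi$ on $B_1$.

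Thus $v$ is continuous, uniformly bounded and $C_1(\chi+\ve\omega_0)$-psh, with $C_1$ independent of $\ve$ and of the ball. As $\Phi$ is locally biholomorphic off a closed null set,
\[
\big(C_1(\chi+\ve\omega_0)+\ddb v\big)^n_{ac}\ge c\,\ve^k(F\circ\Phi)J_\Phi\,\Omega\ge c\,\ve^k\Omega\quad\text{a.e. on } B_1 .
\]
We take $\underline u_\ve$ to be the average of the functions $v/C_1$ over all the balls.
\end{proof}

We have no control of the dependence of $\underline u_\ve$ on $\ve$. For this reason we freeze the subsolution on each unit window of time.

\begin{proof}[Proof of Theorem~\ref{uniform-theorem}]
Since $\chi^{m+1}=0$, we have $\hat\omega_t^n\le Ce^{-kt}\Omega$. The maximum principle gives $\vp\le C$.

For the lower bound, fix $t_0\ge2$, and put $\ve=e^{-t_0}$ and $\underline u=\underline u_\ve/2$. For $t\in[t_0-1,t_0]$ we have $\hat\omega_t\ge\frac12(\chi+\ve\omega_0)$, and therefore
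\[
(\hat\omega_t+\ddb\underline u)^n_{ac}\ge c\,e^{-kt}\Omega .
\]
By Lemma~\ref{touch} and \eqref{flow}, $\p_t\vp+\vp\ge-C_1$ at every spatial minimum of $\vp-\underline u$ in this window. Let $A=C_1+\sup|\underline u|+1$. Then $e^{t-t_0}(\vp-\underline u+A)$ has positive time derivative at each of its spatial minima. So its minimum over $M\times[t_0-1,t_0]$ is attained at $t=t_0-1$. It follows that
\[
\inf_M\vp(\cdot,t_0)\ge e^{-1}\inf_M\vp(\cdot,t_0-1)-C_2,
\]
with $C_2$ independent of $t_0$. We iterate this inequality back to the interval $[1,2]$, where $\vp$ is bounded, and sum the geometric series.
\end{proof}

\section{The oscillation estimate}
\label{oscillation}

After rescaling, the fibres have unit size and the base is very large. In this section we study the equation in that geometry.

Fix integers $m\ge1$, $k\ge0$ and $\Lambda\ge2$, and let $n=m+k$. The case $k=0$ is allowed here. Let $\pi:X\to B_L\subset\C^m$ be a proper holomorphic submersion with connected fibres of dimension $k$. Let $G=G(\tau)$, $-L^2<\tau\le0$, be a smooth family of Hermitian metrics on $X$.

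\begin{definition}
The pair $(X,G)$ is \emph{$\Lambda$-bounded} if there are at most $\Lambda$ biholomorphic charts
\[
(\zeta,z):U_a\to B_L\times B_4\subset\C^m\times\C^k,\qquad\zeta=\pi,
\]
such that the sets $\{|z|<1\}$ cover $X$, and $\Lambda^{-1}I\le(G_{i\bar j})\le\Lambda I$ in each chart.
\end{definition}

We consider smooth solutions of
\begin{equation}
\label{model-eq}
\p_\tau u=\log\frac{(G+\ddb u)^n}{G^n}+H,\qquad G+\ddb u>0 .
\end{equation}
Let $Q_R=B_R\times(-R^2,0]\subset\C^m\times\R$ and $\hat Q_R=\pi^{-1}(B_R)\times(-R^2,0]$.

\begin{theorem}
\label{osc-theorem}
There are constants $\theta,\eta\in(0,1)$ and $R_1$, depending only on $n$ and $\Lambda$, with the following property. Let $(X,G)$ be $\Lambda$-bounded, $R_1\le R\le L$ and $0<\delta\le\eta$. If $u$ solves \eqref{model-eq} with
\[
\osc_{\hat Q_R}u\le\delta R^2\qquad\text{and}\qquad \sup_{\hat Q_R}|H|\le\eta\delta,
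\]
then $\osc_{\hat Q_{\theta R}}u\le(1-\eta)\delta R^2$.
\end{theorem}

\begin{proof}
We choose $\theta\le\frac1{20}$ first, and then $R_1\ge20$ and $\eta\le\min\{\frac1{100},\frac1{2\Lambda}\}$. We may assume that $0\le u\le\delta R^2$ on $\hat Q_R$. If $u\ge\delta R^2/100$ on $\hat Q_{\theta R}$, there is nothing to prove. So suppose that $u(x_1,\tau_1)<\delta R^2/100$ at some point of $\hat Q_{\theta R}$.

\medskip
{\bf Step 1.} We show that $u$ is small on a set of definite density. For $\xi\in B_{R/20}\subset\C^m$ and $p\in B_1\subset\C^k$, define in each chart
\[
\Psi_a=u+\delta\big(|\zeta-\xi|^2+|z-p|^2-\tau\big).
\]
Let $g(\tau)$ be the infimum of $\Psi_a(x,\tau)$ over all $a$ and all $x\in U_a$ with $|\zeta|\le R/2$. Every point has a chart in which $|z-p|<2$. Hence the infimum is attained at a point with $|z|<3$, and $g$ is continuous.

We have $g\ge\delta R^2/16$ for $\tau\le-R^2/16$, while
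\[
g(\tau_1)\le\delta R^2\Big(\frac1{100}+\frac1{100}+\frac4{R^2}+\frac1{400}\Big)<\frac{\delta R^2}{30}.
\]
Given $b\in(\delta R^2/30,\delta R^2/16)$, consider the first time $\tau$ at which $g(\tau)=b$, and a chart and a point realizing $g(\tau)$. There $|\zeta-\xi|<R/4$, so the minimum is interior. Thus $\Psi_a=b$, $D\Psi_a=0$, $D^2\Psi_a\ge0$ and $\p_\tau\Psi_a\le0$, where $D$ denotes real derivatives in the chart. In particular the point lies in the contact set
\begin{multline*}
\Gamma_a=\Big\{|\zeta|\le\frac R3,\ \ |z|\le3,\ \ -\frac{R^2}{16}\le\tau\le0,\\ u\le\frac{\delta R^2}{16},\ \ D^2u\ge-2\delta I,\ \ \p_\tau u\le\delta\Big\},
\end{multline*}
and it is sent to $(\xi,p,b)$ by the map
\[
T(\zeta,z,\tau)=\Big((\zeta,z)+\frac{Du}{2\delta},\ \ u+\frac{|Du|^2}{4\delta}-\delta\tau\Big).
\]
Therefore $\sum_a|T(\Gamma_a)|\ge c\,\delta R^{2m+2}$. A row reduction gives
\[
|\det T'|=|\p_\tau u-\delta|\,\det\Big(I+\frac{D^2u}{2\delta}\Big)\quad\text{on }\Gamma_a.
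\]

On $\Gamma_a$, the eigenvalues $\lambda_i$ of $\ddb u$ with respect to $G$ satisfy
\[
\lambda_i\ge-\Lambda\delta\ge-\tfrac12,\qquad \sum_i\log(1+\lambda_i)=\p_\tau u-H\le2\delta .
\]
It follows that $|\lambda_i|\le C\delta$ and $|\p_\tau u|\le C\delta$. So the nonnegative matrix $I+D^2u/(2\delta)$ has bounded trace, and $|\det T'|\le C\delta$. The area formula now yields
\begin{equation}
\label{contact}
\sum_a|\Gamma_a|\ge c_1R^{2m+2},
\end{equation}
where $c_1=c_1(n,\Lambda)$ does not depend on $\theta$.

The parts of the $\Gamma_a$ with $\tau\ge-4\theta^2R^2$ have total measure at most $C\theta^2R^{2m+2}$. We fix $\theta$ so that this is at most half of the right hand side of \eqref{contact}.

\medskip
{\bf Step 2.} We spread this information along the fibres. Put $v=\delta R^2-u\ge0$. By the concavity of $\log\det$,
\begin{equation}
\label{super}
\p_\tau v-G^{i\bar j}v_{i\bar j}\ge-\eta\delta .
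\end{equation}
Also $v\ge\delta R^2/2$ on each $\Gamma_a$.

Tile $\C^m\times\R$ by unit cubes $K\times[j,j+1]$. At most $CR^{2m+2}$ of them lie under the sets $\Gamma_a$, and each accounts for a bounded part of their measure. By Step 1, there are at least $c_2R^{2m+2}$ cubes with $j\le-4\theta^2R^2$ over which some $\Gamma_a$ has measure at least $c_2$.

Fix such a cube and such an index $a$, and let $2K$ be the concentric cube of side $2$. Theorem~\ref{harnack}, applied in the chart $U_a$, gives
\begin{equation}
\label{onechart}
v\ge c\,\delta R^2-C\eta\delta\quad\text{on }\{\zeta\in2K,\ |z|\le3\}\times[j+2,j+3].
\end{equation}

The fibre over the centre of $K$ is connected. Hence every chart can be reached from $U_a$ in $\Lambda-1$ steps, with repetitions allowed, so that the sets $\{|z|<1\}$ of consecutive charts meet on this fibre. The Euclidean metrics of both charts are uniformly equivalent to $G$. So their sets $\{\zeta\in2K,\ |z|\le3\}$ overlap in a set of definite measure. At each step, Theorem~\ref{harnack} carries \eqref{onechart} to the next chart, with new constants and two units of time later. If $\eta$ is small, we conclude that
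\[
v\ge c_3\delta R^2\quad\text{on }\pi^{-1}(K)\times[j+2\Lambda,j+2\Lambda+1].
\]

Let $\underline v(\zeta,\tau)$ be the minimum of $v(\cdot,\tau)$ on $\pi^{-1}(\zeta)$. If $R_1$ is large, we have shown that $\underline v\ge c_3\delta R^2$ on a subset of $B_{R/2}\times[-R^2/8,-2\theta^2R^2]$ of measure at least $c_2R^{2m+2}$.

\medskip
{\bf Step 3.} We spread it along the base. The function $\underline v$ is continuous and nonnegative on $Q_R$. If a smooth function $h$ touches $\underline v$ from below, then $h\circ\pi$ touches $v$ from below. So \eqref{super} implies that
\[
\p_\tau\underline v-\mathcal M^-(D^2\underline v)\ge-\eta\delta
\]
in the viscosity sense, with ellipticity constants depending only on $\Lambda$. We rescale $Q_R$ to $Q_1$ and apply Theorem~\ref{harnack}. This gives
\[
\underline v\ge(c_4-C\eta)\delta R^2\quad\text{on } Q_{\theta R}.
\]
For small $\eta$ we obtain $0\le u\le(1-\eta)\delta R^2$ on $\hat Q_{\theta R}$.
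\end{proof}

\section{The second order estimate}
\label{second}

We now show that convergence of the potentials implies convergence of the metrics.

\begin{theorem}
\label{second-theorem}
Let $U\subset Y^\circ$ be open, and let $\vp_\infty$ be a smooth $\chi$-psh solution of \eqref{limit} on $U$. If $\vp(\cdot,t)\to\vp_\infty$ locally uniformly on $f^{-1}(U)$, then \eqref{asymptotic} holds.
\end{theorem}

We first continue in the setting of Section~\ref{oscillation}, with $(X,G)$ a $\Lambda$-bounded pair and $u$ a solution of \eqref{model-eq}. We identify a Hermitian $m\times m$ matrix $A$ with a constant $(1,1)$ form on $\C^m$, and write $|A|$ for its operator norm. The quantity
\[
e(R)=\sup_{\hat Q_R}\ \sup_{|A|\le1/(2\Lambda)}\left|\log\frac{(G+\pi^*A)^n}{G^n}+H-\log\det(I+A)\right|
\]
measures how far \eqref{model-eq} is from the flat equation on functions of the base.

Let $\mathcal P$ be the set of functions $P=P_0(\zeta)+a\tau$, where $P_0$ is a real polynomial of degree at most two whose complex Hessian $A(P)$ satisfies
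\[
I+A(P)>0,\qquad a=\log\det(I+A(P)).
\]

\begin{lemma}
\label{flat}
There are positive constants $\vartheta<\frac14$, $\eta_1$, $C_0$ and $R_2\ge1/\vartheta$, depending only on $n$ and $\Lambda$, with the following property. Suppose that $R_2\le R\le L$, $0<\delta\le\eta_1$ and $e(R)\le\eta_1\delta$. Suppose also that $P\in\mathcal P$ satisfies
\[
|A(P)|\le\frac1{4\Lambda},\qquad |u-P|\le\delta R^2\ \text{ on }\hat Q_R .
\]
Then there is $P'\in\mathcal P$ with
\[
|A(P')-A(P)|\le C_0\delta,\qquad |u-P'|\le\vartheta^{1/2}\delta\,(\vartheta R)^2\ \text{ on }\hat Q_{\vartheta R}.
\]
\end{lemma}

\begin{proof}
For $|A|\le\frac12$, consider the heat equation
\begin{equation}
\label{heat}
\p_\tau w=\tr\big((I+A)^{-1}(w_{i\bar j})\big)\quad\text{on } Q_{1/2}.
\end{equation}
Let $w$ be a solution with $|w|\le1$, and let $h$ be its Taylor polynomial of parabolic degree two at the origin. Then $h$ solves \eqref{heat}. Moreover, there is $C_0=C_0(m)$ such that $|(h_{i\bar j})|\le C_0$ and $|w-h|\le C_0r^3$ on $Q_r$ for $r\le\frac14$. We fix $\vartheta<\frac14$ with $2C_0\vartheta^{1/2}\le1$.

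Suppose that the lemma fails for every $\eta_1$ and $R_2$. Then there is a sequence of counterexamples, indexed by $l$, with
\[
R_l\to\infty,\qquad\delta_l\to0,\qquad e_l(R_l)/\delta_l\to0,\qquad A_l:=A(P_l)\to A .
\]
The function $u_l-P_l$ solves an equation of the form \eqref{model-eq}. Its metric $G_l+\pi^*A_l$ is $2\Lambda$-bounded, and its term $H$ is bounded by $e_l(R_l)$ on $\hat Q_{R_l}$.

Let $w_l^+(\zeta,\tau)$ and $w_l^-(\zeta,\tau)$ be the maximum and the minimum of $(u_l-P_l)/(\delta_lR_l^2)$ on the fibre over $R_l\zeta$ at time $R_l^2\tau$. Fix $j\ge1$. For large $l$, we can apply Theorem~\ref{osc-theorem} $j$ times, starting from any cylinder of radius $R_l/4$ centred at a point of $\overline Q_{R_l/2}$. Hence
\[
\sup w_l^+-\inf w_l^-\le2(1-\eta)^j
\]
on every cylinder of radius $\theta^j/4$ centred in $\overline Q_{1/2}$. By the Arzel\`a--Ascoli argument, a subsequence of $w_l^+$ and $w_l^-$ converges uniformly on $\overline Q_{1/2}$ to the same continuous function $w$, and $|w|\le1$.

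Let $\phi$ be smooth, and suppose that $w-\phi$ has a strict local maximum at an interior point. Then $u_l-P_l-\delta_lR_l^2\phi(\zeta/R_l,\tau/R_l^2)$ has local maxima whose rescaled projections converge to that point. At these maxima, \eqref{model-eq} and the definition of $e_l$ give
\[
\log\det(I+A_l)+\delta_l\,\p_\tau\phi\le\log\det\big(I+A_l+\delta_l(\phi_{i\bar j})\big)+e_l(R_l).
\]
Dividing by $\delta_l$ and passing to the limit, we see that $w$ is a viscosity subsolution of \eqref{heat}. The same argument at minima shows that it is a supersolution. So $w$ solves \eqref{heat}.

Let $h$ be its Taylor polynomial as above, and put
\[
P_l'=P_l+\delta_lR_l^2\,h(\zeta/R_l,\tau/R_l^2)+b_l\tau,
\]
with $b_l$ chosen so that $P'_l\in\mathcal P$. Since $h$ solves \eqref{heat}, we have $b_l=o(\delta_l)$. Therefore
\[
|u_l-P_l'|\le\big(C_0\vartheta^3+o(1)\big)\delta_lR_l^2\le\vartheta^{5/2}\delta_lR_l^2\quad\text{on }\hat Q_{\vartheta R_l}
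\]
for large $l$. This is a contradiction.
\end{proof}

\begin{corollary}
\label{iteration}
There are constants $\delta_0,C>0$, depending only on $n$ and $\Lambda$, such that the following hold whenever $0<\delta\le\delta_0$ and $|u|\le\delta L^2$ on $\hat Q_L$.
\begin{enumerate}
\item[(a)] If $L\ge R_2$ and $e(R)\le\eta_1\delta R/L$ for $1\le R\le L$, then there is $P\in\mathcal P$ with $|A(P)|\le C\delta$ and $|u-P|\le C\delta$ on $\hat Q_1$.
\item[(b)] If $k=0$ and $e(R)\le\eta_1\delta R/L$ for $0<R\le L$, then $|(u_{i\bar j})(0,0)|\le C\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Start with $P=0$, and apply Lemma~\ref{flat} successively with radius $\vartheta^jL$ and parameter $\vartheta^{j/2}\delta$, for $j=0,1,\dots$. The hypothesis on $e$ holds because $\vartheta^j\le\vartheta^{j/2}$. The resulting polynomials $P_j$ satisfy
\[
|A(P_j)|\le\frac{C_0\delta}{1-\vartheta^{1/2}}\le\frac1{4\Lambda},\qquad |u-P_j|\le\vartheta^{j/2}\delta(\vartheta^jL)^2\ \text{ on }\hat Q_{\vartheta^jL}.
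\]
For (a), stop at the first $j$ with $\vartheta^jL<R_2$.

If $k=0$, the hypotheses of Lemma~\ref{flat} other than $R\ge R_2$ are invariant under the rescaling $u\mapsto\lambda^2u(\zeta/\lambda,\tau/\lambda^2)$. So the lemma holds for all $R>0$, and the iteration never stops. Since $u$ is smooth, $A(P_j)\to(u_{i\bar j})(0,0)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second-theorem}]
By \eqref{limit}, $\omega_\infty$ is a K\"ahler metric on $U$. Put
\[
s=e^t,\qquad u=s(\vp-\vp_\infty)-\rho,\qquad G=s\,\omega_\infty+\omega_F-\chi .
\]
Then $s\,\omega(t)=G+\ddb u$. By \eqref{flow}, \eqref{limit} and \eqref{Omega},
\[
\p_su=\log\frac{(G+\ddb u)^n}{G^n}+H,\qquad H=\log\frac{G^n}{\binom nm s^m\omega_\infty^m\wedge\omega_F^k}.
\]
By \eqref{expansion}, $H$ is a smooth function of the point and of $1/s$, and $H=O(1/s)$ on compact sets. It suffices to prove that $|\ddb u|_G\to0$ locally uniformly.

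Every point of $U$ has a coordinate neighbourhood over which $M$ is covered by finitely many product charts $(y,z)$, $|z|<4$. We may assume that these are relatively compact in larger charts and that the sets $\{|z|<1\}$ cover. Let $y_0$ range over a smaller neighbourhood. All constants below are independent of $y_0$.

After an affine change of $y$, we have $y_0=0$ and $\omega_\infty(y_0)=I$. Given a large $s_0$, put
\[
\lambda=\sqrt{s_0},\qquad \zeta=\lambda y,\qquad \tau=s-s_0 .
\]
Let $1\le R\le r_0\lambda$, where $r_0$ is a small fixed number. In the coordinates $(\zeta,z)$ on $\hat Q_R$, the horizontal block of $G$ is $I+O(R/\lambda)$, the mixed block is $O(1/\lambda)$, and the vertical block is $\omega_y$. Hence we have a $\Lambda$-bounded pair with $\Lambda$ independent of $s_0$. Taking Schur complements gives
\begin{equation}
\label{error}
e(R)\le C_1R/\lambda .
\end{equation}
Moreover, the first derivatives of $G_{i\bar j}$ and $H$ in $(\zeta,z,\tau)$ are bounded independently of $s_0$.

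Given a small $\delta>0$, let $L=r\lambda$ with $r=\eta_1\delta/C_1$. Since $\vp\to\vp_\infty$ and $\rho$ is locally bounded, $|u|=o(\lambda^2)$ on $\hat Q_L$. Thus $|u|\le\delta L^2$ for large $s_0$. By \eqref{error} and Corollary~\ref{iteration}(a), there is $P\in\mathcal P$ with
\[
|A(P)|\le C\delta,\qquad |u-P|\le C\delta\ \text{ on }\hat Q_1 .
\]

Now fix $x_0\in M_{y_0}$ and a chart in which $|z(x_0)|<1$. Put
\[
G'=G+\ddb P,\qquad H'=\log\frac{G'^n}{G^n}+H-\p_\tau P,\qquad u'=u-P-H'(x_0,0)\,\tau .
\]
Since $|H'|\le e(1)\le C_1/\lambda$, we have $|u'|\le C_2\delta$ on $\hat Q_1$ for large $s_0$.

Make an affine change of all $n$ coordinates so that $x_0=0$ and $G'(x_0,0)=I$. On a cylinder of fixed small radius in $\C^n\times\R$, the function $u'$ solves \eqref{model-eq} with data $G'$ and $H'-H'(x_0,0)$. We regard this as the case of a base of dimension $n$ and fibres of dimension zero, with $\Lambda=2$. The data are uniformly Lipschitz, so the new error satisfies $e'(R)\le C_3R$. The constants $C_2$ and $C_3$ do not depend on $\delta$.

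Given a small $\delta'>0$, let $L'=\eta'_1\delta'/C_3$, where $\eta_1'$ is the constant of Lemma~\ref{flat} for the new setting. Choose $\delta\le\delta'$ so that $C_2\delta\le\delta'L'^2$. Then Corollary~\ref{iteration}(b) gives $|(u'_{i\bar j})(x_0,0)|\le C\delta'$. Hence $|\ddb u|_G\le C\delta'$ at $(x_0,s_0)$ for all large $s_0$, uniformly in $x_0$ and $y_0$. Since $\delta'$ is arbitrary, the theorem follows.
\end{proof}

\section{Convergence}
\label{convergence}

By Theorem~\ref{uniform-theorem}, the functions
\[
\vp^*(y)=\limsup_{t\to\infty,\ f(x)\to y}\vp(x,t),\qquad \vp_*(y)=\liminf_{t\to\infty,\ f(x)\to y}\vp(x,t)
\]
are bounded on $Y^\circ$. The first is upper semicontinuous, and the second is lower semicontinuous.

\begin{lemma}
\label{relaxed}
The function $\vp^*$ is a subsolution of \eqref{limit}, and $\vp_*$ is a supersolution.
\end{lemma}

\begin{proof}
Suppose that $\vp^*-h$ has a maximum at $y_0$ on a closed coordinate ball $D$ centred at $y_0$. We may assume that the maximum is strict. Choose $(x_i,t_i)$ with $t_i\to\infty$, $f(x_i)\to y_0$ and $\vp(x_i,t_i)\to\vp^*(y_0)$. Let $(x_i',t_i')$ maximize
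\[
\vp-e^{-t}\rho-h-(t-t_i)^2\quad\text{on } f^{-1}(D)\times[t_i-1,t_i+1].
\]
Comparison with the value at $(x_i,t_i)$ shows that $f(x_i')\to y_0$, $t_i'-t_i\to0$ and $\vp(x_i',t_i')\to\vp^*(y_0)$. At $(x_i',t_i')$ we therefore have $\p_t\vp=o(1)$ and
\[
0<\omega(t)\le\chi+\ddb h+e^{-t}(\omega_F-\chi).
\]
In the limit this gives $\chi+\ddb h\ge0$ at $y_0$. Together with \eqref{flow}, \eqref{Omega} and \eqref{expansion}, it also gives $(\chi+\ddb h)^m\ge e^{\vp^*}\mu$ at $y_0$.

For $\vp_*$ we minimize $\vp-e^{-t}\rho-h+(t-t_i)^2$ instead. If $\chi+\ddb h>0$ at $y_0$, then for large $i$ we get $\omega(t)\ge\chi+\ddb h+e^{-t}(\omega_F-\chi)>0$ at the minimum point. We conclude in the same way.
\end{proof}

\begin{lemma}
\label{comparison}
If $w_1$ is a bounded subsolution and $w_2$ is a bounded supersolution of \eqref{limit} on $Y^\circ$, then $w_1\le w_2$.
\end{lemma}

\begin{proof}
Let $0<\delta<\frac12$. By \eqref{barrier}, the function $(1-\delta)w_1+\delta\beta-w_2$ attains its supremum $a$ at some $y_0\in Y^\circ$. On a small closed coordinate ball $D$ centred at $y_0$, put
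\[
w=(1-\delta)w_1+\delta\beta-|y-y_0|^4 .
\]
If $D$ is small, then $\ddb|y-y_0|^4\le\delta\chi/2$ near $D$. So, in the viscosity sense,
\[
(\chi+\ddb w)^m\ge(1-\delta)^me^{w_1}\mu\ge e^{w-C\delta}\mu,
\]
where $C$ depends only on $m$ and $\sup|w_1|$. Thus $w-a'$ is a subsolution for every $a'\ge C\delta$.

Suppose that $a>C\delta$, and take $a'$ slightly smaller than $a$. Then $w-a'\le w_2$ on $\p D$, but $w-a'>w_2$ at $y_0$. This contradicts Theorem~\ref{viscosity}. Hence $a\le C\delta$, and we let $\delta\to0$.
\end{proof}

It remains to discuss the smoothness of the limit. The proof of the next lemma follows the standard pattern of \cite{Tsuji,ST12}.

\begin{lemma}
\label{regularity}
If $V(y)=\int_{M_y}\omega_0^k$ for all $y\in Y^\circ$, then \eqref{limit} has a bounded $\chi$-psh solution that is smooth on $Y^\circ$.
\end{lemma}

\begin{proof}
Let $\tilde Y\to Y$ be a resolution obtained by blowing up over $S$. There is an effective divisor $E$ lying over $S$, with defining section $s_E$ and a Hermitian metric, such that $\chi+\delta\ddb\log|s_E|^2$ extends to a K\"ahler metric $\omega'$ on $\tilde Y$ for some small $\delta>0$. On $Y^\circ$, the function $\beta'=\frac12(\beta+\delta\log|s_E|^2)$ satisfies
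\[
\chi+\ddb\beta'\ge\tfrac12\omega',\qquad \beta'\le c\log\sigma+C .
\]
Write $\mu=e^h\omega'^m$. Call a quantity \emph{tame} if it is bounded by $C\sigma^{-q}$ for some $C$ and $q$. We claim that $e^{\pm h}$, $\nabla h$ and $\nabla^2h$ are tame, and that $e^h\in L^p(\tilde Y)$ for some $p>1$.

The function $J=\chi^m\wedge\omega_0^k/\Omega$ is locally comparable to a sum of squared moduli of holomorphic functions, and it is positive on $M^\circ$. Hence $J^{-1}$ is tame by the \L ojasiewicz inequality, and $J^{1-p}$ is integrable for some $p>1$. By hypothesis,
\begin{equation}
\label{quotient}
\frac\mu{\chi^m}=\int_{M_y}J^{-1}\omega_0^k\bigg/\int_{M_y}\omega_0^k .
\end{equation}

Cover $\tilde Y$ by finitely many relatively compact algebraic coordinate charts $(w^i)$. By the \L ojasiewicz inequality again, the derivatives of $w\circ f$ are tame. The $\omega_0$-orthogonal lift of $\p/\p w^i$ is a rational expression in $\omega_0$ and the first derivatives of $w\circ f$, with denominator at least $cJ$. So these lifts and their derivatives are tame.

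We use the lifts to differentiate under the integral signs in \eqref{quotient}. The first and second derivatives of each integral are then bounded by tame multiples of that integral. The function $\chi^m/\omega'^m$ is smooth on $\tilde Y$ and has a tame reciprocal. This proves the first part of the claim. Next, $V\ge c$ by Lelong's lower bound for the volume of an analytic set. Jensen's inequality in \eqref{quotient} gives
\[
\int e^{ph}\omega'^m\le C\int(\mu/\chi^m)^p\chi^m\le C\int_MJ^{1-p}\Omega<\infty,
\]
which completes the proof of the claim.

Let $\gamma:\R\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ on $[1,\infty)$. The functions $h_j=\gamma(j\sigma)h$ are smooth on $\tilde Y$ and satisfy $|h_j|\le|h|$ and $e^{h_j}\le1+e^h$. Their second derivatives are tame, uniformly in $j$. By \cite{Aubin,Yau} there are K\"ahler metrics
\[
\omega_j=\chi+j^{-1}\omega'+\ddb\vp_j,\qquad \omega_j^m=e^{\vp_j+h_j}\omega'^m .
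\]
Their volumes are bounded above and below by positive constants. The upper bound and Jensen's inequality bound the mean of $\vp_j$ from above, and hence also $\sup\vp_j$. The lower bound gives $\sup\vp_j\ge-C$. Theorem~\ref{kahler} then gives $|\vp_j|\le C$.

Put $T=\tr_{\omega'}\omega_j$. For $A>0$, the function $\log T-A(\vp_j-\beta')$ attains its maximum in $Y^\circ$. If $A$ is large, the inequality of Aubin and Yau gives, at the maximum point,
\[
0\ge\frac{\Delta_{\omega'}h_j-C}{T}+\tr_{\omega_j}\omega'-Am .
\]
So either $T\le1$ or $\tr_{\omega_j}\omega'$ is tame at that point. Since $T\le Ce^{h_j}(\tr_{\omega_j}\omega')^{m-1}$, in both cases $T\le C_A\sigma^{-q}$ there, with $q$ independent of $A$ and $j$.

Choose $A$ so large that $A\beta'-q\log\sigma$ is bounded above. Then $T\le Ce^{-A\beta'}$ on $Y^\circ$. By the Evans--Krylov theorem in the form of \cite{TWWY} and the Schauder estimates, a subsequence of $\vp_j$ converges smoothly on compact subsets of $Y^\circ$. The limit is the required solution.
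\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Theorem~\ref{uniform-theorem}.

By Lemmas~\ref{relaxed} and~\ref{comparison}, $\vp^*=\vp_*$. Call this function $\vp_\infty$. It is bounded and continuous, and $\vp(\cdot,t)\to\vp_\infty$ locally uniformly on $M^\circ$. By Theorem~\ref{viscosity} it solves \eqref{limit}, and by Lemma~\ref{comparison} it is the only bounded continuous solution. Dominated convergence gives $\vp(\cdot,t)\to\vp_\infty$ in $L^1(M)$, so $\omega(t)\to\omega_\infty$ as currents. This proves (2). Part (3) now follows from Theorem~\ref{second-theorem}.

For (4), if $m=1$ then \eqref{limit} is semilinear, and smoothness follows from elliptic regularity. If $S=\emptyset$, then \eqref{limit} has a smooth solution by \cite{Aubin,Yau}. If $k=1$, or if $\omega_0$ is K\"ahler on the smooth fibres, then Stokes' theorem gives $V(y)=\int_{M_y}\omega_0^k$, and Lemma~\ref{regularity} provides a bounded smooth solution. By uniqueness, these solutions coincide with $\vp_\infty$.
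\end{proof}

\begin{proof}[Proof of Corollary~\ref{GH}]
If $S=\emptyset$, then \eqref{asymptotic} holds uniformly on $M$. Hence $f:(M,\omega(t))\to(Y,\omega_\infty)$ is $(1+o(1))$-Lipschitz, and the diameters of its fibres tend to zero uniformly. The $\omega_0$-orthogonal lift of a path in $Y$ is longer than the path by a factor of at most $1+o(1)$. So $f$ is an $o(1)$-Gromov--Hausdorff approximation.

For the second statement, let $a$ be a smooth positive function on $Y$. Replacing $\omega_0$ by $a\omega_0$ replaces $\omega_y$ by $a(y)\omega_y$, and therefore replaces $\mu$ by $a^{-k}\mu$. Given a K\"ahler metric $\chi+\ddb\psi$ on $Y$, define $a$ by
\[
a^k=\frac{e^\psi\mu}{(\chi+\ddb\psi)^m}.
\]
Then $\psi$ solves the limit equation of $a\omega_0$. By Theorem~\ref{main}, the flow starting at $a\omega_0$ converges to $\chi+\ddb\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} D. Angella and V. Tosatti, \emph{Leafwise flat forms on Inoue--Bombieri surfaces}, J. Funct. Anal. \textbf{285} (2023).

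\bibitem{Aubin} T. Aubin, \emph{\'Equations du type Monge--Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978).

\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987).

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987).

\bibitem{Blocki} Z. B\l ocki, \emph{On uniform estimate in Calabi--Yau theorem}, Sci. China Ser. A \textbf{48} (2005), suppl.

\bibitem{DP} J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge--Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. \textbf{21} (2010).

\bibitem{Dinew} S. Dinew, \emph{An inequality for mixed Monge--Amp\`ere measures}, Math. Z. \textbf{262} (2009).

\bibitem{Evans} L. C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{111} (1989).

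\bibitem{EGZ08} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{A priori $L^\infty$-estimates for degenerate complex Monge--Amp\`ere equations}, Int. Math. Res. Not. (2008).

\bibitem{EGZ11} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Viscosity solutions to degenerate complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. \textbf{64} (2011).

\bibitem{EGZ18} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Convergence of weak K\"ahler--Ricci flows on minimal models of positive Kodaira dimension}, Comm. Math. Phys. \textbf{357} (2018).

\bibitem{FTWZ} S. Fang, V. Tosatti, B. Weinkove and T. Zheng, \emph{Inoue surfaces and the Chern--Ricci flow}, J. Funct. Anal. \textbf{271} (2016).

\bibitem{Gill11} M. Gill, \emph{Convergence of the parabolic complex Monge--Amp\`ere equation on compact Hermitian manifolds}, Comm. Anal. Geom. \textbf{19} (2011).

\bibitem{Gill13} M. Gill, \emph{The Chern--Ricci flow on smooth minimal models of general type}, arXiv preprint, 2013.

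\bibitem{GL} V. Guedj and C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 3: Solving Monge--Amp\`ere equations on hermitian manifolds}, J. Reine Angew. Math. \textbf{800} (2023).

\bibitem{HLT} H.-J. Hein, M.-C. Lee and V. Tosatti, \emph{Collapsing immortal K\"ahler--Ricci flows}, Forum Math. Pi \textbf{13} (2025).

\bibitem{Kol} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. \textbf{180} (1998).

\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{44} (1980).

\bibitem{Li} Y. Li, \emph{Strominger--Yau--Zaslow conjecture for Calabi--Yau hypersurfaces in the Fermat family}, Acta Math. \textbf{229} (2022).

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007).

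\bibitem{ST07} J. Song and G. Tian, \emph{The K\"ahler--Ricci flow on surfaces of positive Kodaira dimension}, Invent. Math. \textbf{170} (2007).

\bibitem{ST12} J. Song and G. Tian, \emph{Canonical measures and K\"ahler--Ricci flow}, J. Amer. Math. Soc. \textbf{25} (2012).

\bibitem{Sun} W. Sun, \emph{The parabolic flows for complex quotient equations}, arXiv preprint, December 2017.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. \textbf{109} (2018).

\bibitem{Tian} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987).

\bibitem{TWWY} V. Tosatti, Y. Wang, B. Weinkove and X. Yang, \emph{$C^{2,\alpha}$ estimates for nonlinear elliptic equations in complex and almost complex geometry}, Calc. Var. Partial Differential Equations \textbf{54} (2015).

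\bibitem{TW10} V. Tosatti and B. Weinkove, \emph{The complex Monge--Amp\`ere equation on compact Hermitian manifolds}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem{TW15} V. Tosatti and B. Weinkove, \emph{On the evolution of a Hermitian metric by its Chern--Ricci form}, J. Differential Geom. \textbf{99} (2015).

\bibitem{TWY15} V. Tosatti, B. Weinkove and X. Yang, \emph{Collapsing of the Chern--Ricci flow on elliptic surfaces}, Math. Ann. \textbf{362} (2015).

\bibitem{TWY18} V. Tosatti, B. Weinkove and X. Yang, \emph{The K\"ahler--Ricci flow, Ricci-flat metrics and collapsing limits}, Amer. J. Math. \textbf{140} (2018).

\bibitem{Tso} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985).

\bibitem{Tsuji} H. Tsuji, \emph{Existence and degeneration of K\"ahler--Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. \textbf{281} (1988).

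\bibitem{LW} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. \textbf{45} (1992).

\bibitem{YW12} Y. Wang, \emph{A viscosity approach to the Dirichlet problem for complex Monge--Amp\`ere equations}, Math. Z. \textbf{272} (2012).

\bibitem{YW13} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. \textbf{62} (2013).

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978).

\end{thebibliography}

\end{document}
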